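\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\from}{\leftarrow}
\newcommand{\dist}{\bm d}
\newcommand{\Dk}{\breve{\D}^{\epsilon}_{\leqslant\bm k}}
\newcommand{\Ck}{\mathbf C_{\bm k}}
\newcommand{\lam}{\breve\lambda_{\bm k}}
\newcommand{\Ln}{\bar{\bm L}_n}
\newcommand{\Nn}{\bar{\bm N}_n}
\newcommand{\sbar}{\bar{\bm s}}

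\title{A Direct Proof of Sample Path Large Deviations for\\ Multivariate Heavy-Tailed Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the sample path large deviations theorem of Blanchet, Laeven, Wang, and Zwart for multivariate Hawkes processes with regularly varying excitation rates.
The original proof passes through the hidden regular variation of cluster sizes, which is the subject of a separate paper, and through a large deviations theorem for L\'evy processes.
Ours uses neither.
We construct the process so that its exceptionally large offspring counts are read off an array of independent variables, and we sum over their positions.
The limiting measure then appears as a sum over rooted forests.
The argument also removes a logarithmic factor from the condition on the decay functions.
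\end{abstract}

\tableofcontents

\section{Introduction}

Market shocks and earthquakes tend to come in cascades, in which one event makes further events more likely, both of its own kind and of others.
Hawkes processes are a standard model of this mechanism (see, e.g., \cite{ACL,Ogata}).
We consider the following version, with types in $[d]=\{1,\ldots,d\}$.

\begin{definition}[Multivariate Hawkes Process]
A Hawkes process is a counting process $\bm N(t)=(N_i(t))_{i\in[d]}$, started from $\bm N(0)=\bm 0$, whose $i^{\text{th}}$ coordinate has intensity
\[
c^{\bm N}_i+\sum_{l\in[d]}\int_0^t\tilde B_{i\from l}(s)f_{i\from l}(t-s)\,dN_l(s).
\]
The immigration rates $c^{\bm N}_i$ are positive, and the decay functions $f_{i\from l}\ge0$ are integrable.
The excitation rates $\tilde B_{i\from l}(s)$ are copies of variables $\tilde B_{i\from l}\ge0$, independent across $i$, $l$, and $s$.
\end{definition}

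Suppose that the excitation rates have power-law tails, and let $\Nn(t)=\bm N(nt)/n$.
Blanchet, Laeven, Wang, and Zwart \cite[Theorem~3.3]{BLWZ} proved that
\begin{equation}\label{eq:ldp}
\Ck(A^\circ)\le\liminf_{n\to\infty}\frac{\P(\Nn\in A)}{\lam(n)}
\le\limsup_{n\to\infty}\frac{\P(\Nn\in A)}{\lam(n)}\le\Ck(A^-)<\infty
\end{equation}
for sets of paths $A$ that are most cheaply reached through $k_i$ big jumps of each type $i$.
Earlier heavy-tailed results, such as \cite{AF,BCW}, concern a single big jump.
A related multiple-jump theorem for real-valued functionals of cluster processes is proved in \cite{BW}.
The only proof of \eqref{eq:ldp} that we know of is the original one, which has three layers.
\begin{itemize}
\item The size vector of one cluster is shown to have hidden regular variation on a family of cones. This is the main theorem of the companion paper \cite{BLWZcluster}.
\item Sample path large deviations are established for L\'evy processes with such increments, first on $[0,T]$ and then on $[0,\infty)$.
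\item The Hawkes process is compared with the L\'evy process obtained by collapsing each cluster to one jump, with large and small clusters treated separately.
\end{itemize}
The last two layers alone involve about twenty intermediate statements.
Big jumps are analyzed twice: once inside a cluster, and once among the clusters.

In this paper, we prove \eqref{eq:ldp} with a single analysis of big jumps, in three steps.
First, we cut the genealogy of $\bm N$ at its large offspring counts, which we call \emph{bursts}.
A resampling device lets us read the bursts off an array of independent variables.
Among the descendants of a burst of size $x$, ``large'' means larger than about $x/\log^6x$.
This threshold is low enough for a law of large numbers with vanishing relative error.
It is also high enough that a union bound gives the correct power of $n$.
Hence there is no truncation parameter to send to zero afterwards.

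Second, we observe that the path can enter $A$ only if every burst is at least of order $n$ and is comparable in size to the other bursts in its tree.
This confines the position and size of each burst to a fixed wedge in the plane, on which Karamata's theorem gives tightness.
Summing over the positions yields a Riemann sum, whose limit is $\Ck$.

Third, we restore the birth delays by a first moment bound.

Several ingredients come from earlier work.
Collapsing the clusters, and squeezing $\bm N$ between two time shifts of the collapsed process, is taken from \cite{BLWZ}; see also \cite{BW}.
The recursive pruning of large offspring counts, level by level, and the resulting tree of big jumps are due to \cite{BLWZcluster}, which is the work closest to our first step.
Truncation followed by an exponential inequality is classical \cite{Nagaev,RBZ}.
Summing over the positions of large marks follows the point process approach of \cite{DTW}, and we explore forests using the random walk coding of \cite{CL}.
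Related bounds on the duration of clusters appear in \cite{RR,BLWZ,Leblanc}.
What we add is the independent array, the logarithmic thresholds, and the reduction to a product of wedges.
Together, these allow the pruning to be applied once, to the whole process.
No result of \cite{BLWZ,BLWZcluster} is used.
Their theorems on general L\'evy processes and on a single cluster are bypassed, and we do not reprove them.

Section~\ref{sec:prelim} sets out the assumptions and the textbook facts that we need.
Section~\ref{sec:main} states the theorem and reduces it to two propositions.
In the Appendix, Section~\ref{sec:bursts} constructs the bursts, Section~\ref{sec:geometry} contains two deterministic lemmas, Section~\ref{sec:props} proves the propositions, and Section~\ref{sec:tree} displays the dependencies.

\section{Preliminaries}\label{sec:prelim}

We write $\norm{\cdot}$ for the $L_1$ norm on $\R^d$ and $\bm e_i$ for the unit vectors.
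Inequalities between vectors are coordinatewise.
Let $\mathcal P_d$ be the family of non-empty subsets of $[d]$, and put $\bm e(\bm j)=\sum_{i\in\bm j}\bm e_i$ for $\bm j\in\mathcal P_d$.
In a space with metric $\dist$, a set $A$ has interior $A^\circ$ and closure $A^-$, and we put $A^\Delta=\{\xi:\dist(\xi,A)\le\Delta\}$ and $A_\Delta=\{\xi:\dist(\xi,A^c)>\Delta\}$.
The class of functions regularly varying at infinity with index $\beta$ is $\RV_\beta$.
A function of $x$ \emph{decays rapidly} if it is $O(x^{-\beta})$ for every $\beta$.

\subsection{Hawkes Process Clusters}

We use the cluster representation of $\bm N$ \cite{HO,DVJ}.
Immigrants of type $i$ arrive according to independent Poisson processes with rates $c_i^{\bm N}$.
Each immigrant starts an independent branching process, called its cluster.
In a cluster, an individual of type $l$ has
\[
B_{i\from l}\sim\text{Poisson}\big(\tilde B_{i\from l}\norm{f_{i\from l}}_1\big)
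\]
children of type $i$, independently for each $i$.
Given the genealogy, the delays from a parent's birth to its children's births are independent, with densities $f_{i\from l}/\norm{f_{i\from l}}_1$.
Then $\bm N(t)$ counts, by type, the individuals born by time $t$, immigrants included.

\begin{assumption}[Sub-Criticality]\label{as:sub}
The matrix $\bar{\mathbf B}$ with $(i,l)$ entry $\E B_{i\from l}$ has spectral radius less than $1$.
\end{assumption}

\begin{assumption}[Heavy Tails]\label{as:tail}
For all $i,l$, we have $\P(\tilde B_{i\from l}>x)\in\RV_{-\alpha_{i\from l}}$ with $\alpha_{i\from l}>1$.
For each $i$, the minimum $\alpha^*(i)=\min_l\alpha_{i\from l}$ is attained at a single index $l^*(i)$, and $\norm{f_{i\from l^*(i)}}_1>0$.
\end{assumption}

By Chernoff's bound, for each $\eta\in(0,1)$ the probability $\P(\text{Poisson}(W)>x)$ lies between $\P(W>(1+\eta)x)$ and $\P(W>(1-\eta)x)$, up to an error exponentially small in $x$.
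Assumption~\ref{as:tail} therefore gives
\begin{equation}\label{eq:tails}
\bar F_i(x):=\P(B_{i\from l^*(i)}>x)\in\RV_{-\alpha^*(i)},
\qquad
\P(B_{i\from l}>x)=o(\bar F_i(x))\quad\text{for }l\ne l^*(i).
\end{equation}
The matrix $\bar{\mathbf S}=(\mathbf I-\bar{\mathbf B})^{-1}=\sum_{g\ge0}\bar{\mathbf B}^g$ has non-negative entries.
Its $i^\text{th}$ column $\sbar_i=(\bar s_{l\from i})_{l\in[d]}$ is the mean size of the cluster of a type-$i$ immigrant.
We put
\[
\bm\mu=\sum_ic_i^{\bm N}\sbar_i,\qquad\sigma=\max_i\norm{\sbar_i}.
\]
Then $\norm{\sbar_i}\ge1$, every $\mu_l$ is positive, and $\norm{\bar{\mathbf S}\bm z}\le\sigma\norm{\bm z}$ for all $\bm z\in\R^d$.

\subsection{Standard Tools}

\begin{itemize}
\item \emph{Bernstein's inequality} \cite[Chapter~2]{BLM}.
If $Y_1,\ldots,Y_m\in[0,\theta]$ are independent with means at most $b$, and hence variances at most $\theta b$, then
\[
\P\Big(\Big|\sum_j(Y_j-\E Y_j)\Big|>t\Big)\le2\exp\Big(-\frac{t^2}{2\theta(mb+t)}\Big).
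\]
\item \emph{Potter's and Karamata's theorems} \cite[Section~1.5]{BGT}.
Let $b\in\RV_{-\beta}$ with $\beta>0$.
Then $b(x)=x^{-\beta+o(1)}$, and $b(x/g)\le2g^{\beta+1}b(x)$ whenever $g\ge1$ and $x/g$ is large enough.
If $\beta>1$ and $\P(Y>x)=O(b(x))$, then $\E[Y;Y>x]=O(xb(x))$.
\item \emph{Extended continuous mapping} (cf.\ \cite[Theorem~5.5]{Bil}).
Let finite measures $\pi_n$ on a Euclidean space, carried by countable sets $D_n$, converge weakly to $\pi$.
Let $\Phi_n:D_n\to\R$ be uniformly bounded and $\Phi$ measurable.
Suppose that, for $\pi$-almost every $z$, $\Phi_n(z_n)\to\Phi(z)$ whenever $D_n\ni z_n\to z$.
Then $\int\Phi_n\,d\pi_n\to\int\Phi\,d\pi$.
(If $\pi\neq0$, normalize the measures and use Skorokhod's representation and bounded convergence.)
\end{itemize}

\section{Sample Path Large Deviations}\label{sec:main}

Section~\ref{sec:statement} defines the objects in \eqref{eq:ldp} and states the theorem.
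Section~\ref{sec:proof} derives it from two propositions, which are proved in the Appendix.

\subsection{Multivariate Heavy-Tailed Hawkes Processes}\label{sec:statement}

The completed graph of a real c\`adl\`ag function on $[0,t]$ is its graph with the jumps filled in by vertical segments.
The $M_1$ distance $\dist_{M_1}^{[0,t]}$ between two such functions is the infimum, over continuous order-preserving parametrizations of their completed graphs, of the largest discrepancy in time or height \cite[Chapter~12]{Whitt}.
We equip $\D=\D([0,\infty),\R^d)$ with the product $M_1$ metric
\[
\dist(\xi,\zeta)=\int_0^\infty e^{-t}\Big[1\wedge\max_{i\in[d]}\dist_{M_1}^{[0,t]}(\xi_i,\zeta_i)\Big]dt.
\]
Since the $M_1$ distance is at most the uniform distance,
\begin{equation}\label{eq:unif}
\dist(\xi,\zeta)\le\sup_{t\le T}\norm{\xi(t)-\zeta(t)}+e^{-T}\qquad\text{for all }T>0.
\end{equation}

From now on, fix $\bm k\in\Z_+^d\setminus\{\bm0\}$.
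Define the cost function and the rate of decay by
\[
c(\bm k')=\sum_ik'_i\big(\alpha^*(i)-1\big)\quad(\bm k'\in\Z_+^d),
\qquad
\lam(x)=\prod_i\big(x\bar F_i(x)\big)^{k_i}\in\RV_{-c(\bm k)}.
\]
For $\bm j\in\mathcal P_d$, let $\R^d(\bm j)$ be the convex cone spanned by $\{\sbar_i:i\in\bm j\}$.
Its enlargement $\bar\R^d(\bm j,\epsilon)$ consists of $\bm0$ and all non-zero $\bm y\in\R_+^d$ such that $\bm y/\norm{\bm y}$ is within distance $\epsilon$ of a unit vector of $\R^d(\bm j)$.
For $m\ge0$, an \emph{$m$-jump path} is a path
\begin{equation}\label{eq:jumppath}
\xi(t)=\bm\mu t+\sum_{b=1}^m\bm y_b\I\{t\ge t_b\},\qquad\bm y_b\in\R_+^d,\quad t_b>0.
\end{equation}
The \emph{excluded set} $\Dk$ consists of all such paths, with any $m$ and distinct times $t_b$, for which one can choose $\bm j_1,\ldots,\bm j_m\in\mathcal P_d$ with
\begin{equation}\label{eq:excluded}
\bm y_b\in\bar\R^d(\bm j_b,\epsilon)\ \text{ for all }b,\qquad
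\sum_b\bm e(\bm j_b)\ne\bm k,\qquad
c\Big(\sum_b\bm e(\bm j_b)\Big)\le c(\bm k).
\end{equation}

Next, we define the limiting measure.
Let $V$ be a set with $k_i$ elements of type $i$ for each $i$, and write $i_r$ for the type of $r\in V$.
We encode a rooted forest on $V$ by its parent map $p:V\to V\cup\{o\}$, where $p(r)=o$ means that $r$ is a root.
Let $\mathbb F(\bm k)$ be the set of these forests in which no tree has two vertices of the same type.
Given a time $t_r>0$ for each root and a weight $w_r>0$ for each vertex, let $\Psi_p(\bm t,\bm w)$ be the path
\[
t\mapsto\bm\mu t+\sum_{r\in V}w_r\sbar_{i_r}\I\{t\ge t_{\mathrm{root}(r)}\},
\]
where $\mathrm{root}(r)$ is the root of the tree containing $r$.
With $\bm k!=\prod_ik_i!$ and $\nu_i(dw)=\alpha^*(i)w^{-\alpha^*(i)-1}dw$ on $(0,\infty)$, put
\begin{equation}\label{eq:limit}
\Ck(\cdot)=\frac1{\bm k!}\sum_{p\in\mathbb F(\bm k)}\int\I\{\Psi_p(\bm t,\bm w)\in\cdot\,\}
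\prod_{p(r)\ne o}w_{p(r)}\bar s_{l^*(i_r)\from i_{p(r)}}
\prod_{p(r)=o}\mu_{l^*(i_r)}dt_r
\prod_{r\in V}\nu_{i_r}(dw_r).
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:sub} and \ref{as:tail} hold, and suppose that
\begin{equation}\label{eq:decay}
\int_x^\infty f_{i\from l}(t)\,dt=o\big(\lam(x)/x\big)\quad\text{as }x\to\infty,\qquad\text{for all }i,l\in[d].
\end{equation}
Then \eqref{eq:ldp} holds for every Borel set $A\subseteq\D$ such that $\dist(A,\Dk)>0$ for some $\epsilon>0$.
\end{theorem}

The following two remarks show that Theorem~\ref{thm:main} contains Theorem~3.3 of \cite{BLWZ}.

\begin{remark}[Comparison of Hypotheses]
The metric, the rate $\lam$, and the excluded set are those of \cite{BLWZ}.
That paper imposes \eqref{eq:decay} with the lower limit $x/\log x$ in place of $x$, which is a stronger condition.
It also assumes that all $\bar s_{l\from i}$ are positive, that all $\alpha_{i\from l}$ are distinct, and that the numbers $c(\bm e(\bm j))$, $\bm j\in\mathcal P_d$, are distinct.
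Of these conditions, we keep only the uniqueness of $l^*(i)$.
The condition $\norm{f_{i\from l^*(i)}}_1>0$ is implicit in \cite{BLWZ}, where $\bar F_i$ is regularly varying.
\end{remark}

\begin{remark}[Identification of the Limiting Measure]
In \cite{BLWZ}, the limit is a sum over allocations of $\bm k$, that is, over $(\mathcal K_{\bm j})\in\Z_+^{\mathcal P_d}$ with $\sum_{\bm j}\mathcal K_{\bm j}\bm e(\bm j)=\bm k$.
Each term is $1/\prod_{\bm j}\mathcal K_{\bm j}!$ times the image under \eqref{eq:jumppath} of a product measure with $\mathcal K_{\bm j}$ factors $\mathbf C_{\bm j}(d\bm y)\,dt$ for each $\bm j$.
The measure $\mathbf C_{\bm j}$ is in turn a sum over ordered partitions of $\bm j$ into layers, the first being a singleton, and over assignments of each layer to the preceding one \cite[Appendix~B]{BLWZ}.
These data are exactly a rooted tree on $\bm j$, listed by depth.
As $\sum_ic_i^{\bm N}\bar s_{l\from i}=\mu_l$, the definition there reads
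\[
\mathbf C_{\bm j}(\cdot)=\sum_{\text{rooted trees $p$ on }\bm j}\int\I\Big\{\sum_{i\in\bm j}w_i\sbar_i\in\cdot\Big\}\,
\mu_{l^*(\mathrm{root})}\prod_{i\ne\mathrm{root}}w_{p(i)}\bar s_{l^*(i)\from p(i)}\prod_{i\in\bm j}\nu_i(dw_i).
\]
Now group the forests in \eqref{eq:limit} by the partition of $V$ into trees.
There are $\bm k!/\prod_{\bm j}\mathcal K_{\bm j}!$ partitions having $\mathcal K_{\bm j}$ parts with type set $\bm j$ for each $\bm j$.
Indeed, if the parts are labelled, the vertices of type $i$ can be distributed among them in $k_i!$ ways.
Summing over the rooted trees on each part gives the factors $\mathbf C_{\bm j}(d\bm y)\,dt$, so the two limiting measures coincide.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\bm L(t)$ count, by type, all members of the clusters whose immigrants arrive by time $t$, and put $\Ln(t)=\bm L(nt)/n$.
Assumptions~\ref{as:sub} and \ref{as:tail} are in force for the rest of the paper.

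\begin{proposition}\label{prop:collapsed}
Let $\epsilon,\Delta>0$, and let $\varphi:\D\to[0,1]$ be continuous and vanish on $(\Dk)^\Delta$. Then
\[
\lim_{n\to\infty}\E\varphi(\Ln)\big/\lam(n)=\int\varphi\,d\Ck<\infty.
\]
\end{proposition}

\begin{proposition}\label{prop:delay}
Under \eqref{eq:decay}, $\P\big(\dist(\Nn,\Ln)>\Delta\big)=o(\lam(n))$ for every $\Delta>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<3\Delta<\dist(A,\Dk)$.
Choose continuous functions $\varphi^\pm$ with $\I_{A_{2\Delta}}\le\varphi^-\le\I_{A_\Delta}$ and $\I_{A^\Delta}\le\varphi^+\le\I_{A^{2\Delta}}$.
By Proposition~\ref{prop:delay},
\[
\E\varphi^-(\Ln)-o(\lam(n))\le\P(\Nn\in A)\le\E\varphi^+(\Ln)+o(\lam(n)).
\]
Proposition~\ref{prop:collapsed} applies to both functions.
It shows that $\Ck(A^\Delta)<\infty$, and that all limit points of $\P(\Nn\in A)/\lam(n)$ lie between $\Ck(A_{2\Delta})$ and $\Ck(A^{2\Delta})$.
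Letting $\Delta\downarrow0$ gives \eqref{eq:ldp}.
\end{proof}

\appendix

\section{Bursts and Blocks}\label{sec:bursts}

Throughout the Appendix, $n$ is large. For $x\ge1$, put
\[
\theta(x)=\frac{x}{(1+\log x)^6},\qquad\delta(x)=\frac{x}{(1+\log x)^2}.
\]

\subsection{Construction}

We construct the clusters of the immigrants that arrive in $[0,n\log n]$.
Later clusters, and all birth delays, are generated as usual.
Every individual carries a \emph{scale}, and these immigrants have scale $n\log n$.
An individual of type $l$ and scale $x$ does the following, independently for each $i\in[d]$.
\begin{itemize}
\item It draws $X'$ from the law of $B_{i\from l}$ conditioned on $B_{i\from l}\le\theta(x)$, and has $X'$ \emph{ordinary} children of type $i$ and scale $x$.
\item It independently draws $X$ from the law of $B_{i\from l}$.
If $X>\theta(x)$, a \emph{burst} of type $i$ and size $X$ occurs: the individual has $X-X'$ additional children of type $i$ and scale $X$.
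\end{itemize}
The total number of type-$i$ children is $X$ if $X>\theta(x)$, and $X'$ otherwise.
It thus has the law of $B_{i\from l}$ whatever $x$ is, so the genealogy has the correct law.

The \emph{block} of a burst consists of the additional children, called its \emph{founders}, and their descendants through ordinary births.
In the same way, the immigrants found a block, which we label $o$.
The blocks partition the population.
The \emph{parent} of a burst is the burst (or $o$) in whose block it occurs.
The bursts thus form a forest, whose roots are those with parent $o$.

Given its founders and scale, a block is generated by the variables $X'$ alone.
We may therefore sample the variables $X$ in advance, as follows.
An \emph{address} is a finite word with letters $(i,l,m)\in[d]^2\times\{1,2,\ldots\}$, and $o$ is the empty word.
Put $X_o=n\log n$.
For each address $a=q(i,l,m)$, obtained by appending a letter to $q$, put $i(a)=i$ and let $X_a$ be an independent copy of $B_{i\from l}$.
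We call $(X_a)$ \emph{the array}.

Grow the blocks one at a time, starting with $o$ and continuing in the order in which the bursts are found, using randomness independent of the array.
Once block $q$ is grown, let $\bm Z_q=(Z_{q,l})_{l\in[d]}$ be its population vector, and number its members of each type.
In block $o$, number them in the order of arrival of their immigrant ancestors.
The $m^\text{th}$ member of type $l$ uses $X_{q(i,l,m)}$ as its variable $X$ for type $i$, and a resulting burst is labelled by this address.
Thus
\begin{equation}\label{eq:burst}
a=q(i,l,m)\text{ is a burst}\iff q\text{ is $o$ or a burst},\quad m\le Z_{q,l},\quad X_a>\theta(X_q).
\end{equation}
The number $z_a$ of founders of this burst satisfies
\begin{equation}\label{eq:founders}
0\le X_a-z_a\le\theta(X_q).
\end{equation}

Let $\bm Z_o(t)$ count the members of block $o$ whose immigrant ancestors arrive by time $t$.
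We call the block of a burst $a$, or the block $o$, \emph{regular} if, respectively,
\[
\norm{\bm Z_a-z_a\sbar_{i(a)}}\le\delta(X_a),
\qquad
\sup_{t\le X_o}\norm{\bm Z_o(t)-\bm\mu t}\le\delta(X_o).
\]
Every regular block satisfies $\norm{\bm Z_q}\le C_0X_q$, where $C_0=1+\sigma+\norm{\bm\mu}$.

\subsection{The Good Event}

\begin{lemma}\label{lem:lln}
There is a rapidly decaying function $\psi$ such that, given the array and the blocks grown earlier, a block of scale $x$ is irregular with probability at most $\psi(x)$.
\end{lemma}

\begin{proof}
Fix $C>0$, and consider founders of scale $x$ whose vector of counts $\bm z$ satisfies $\norm{\bm z}\le Cx$.
Let $\bm Z$ count them together with their descendants through ordinary births.
We claim that
\begin{equation}\label{eq:claim}
\norm{\bm Z-\bar{\mathbf S}\bm z}\le\delta(x)/3
\end{equation}
outside an event whose probability decays rapidly, uniformly in $\bm z$.

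For each $l$, let $\bm Y_l$ be an independent random walk whose steps have the law of the ordinary offspring vector of a type-$l$ individual.
The $i^\text{th}$ coordinate of a step lies in $[0,\theta(x)]$.
Its mean lies below $\E B_{i\from l}$ by at most $\E[B_{i\from l};B_{i\from l}>\theta(x)]$, which is $o(\delta(x)/x)$ by Karamata's theorem.
Put $C'=\sigma C+1$.
Since $\delta(x)^2/(x\theta(x))=(1+\log x)^2$, Bernstein's inequality and a union bound show that, outside an event of rapidly decaying probability,
\begin{equation}\label{eq:walk}
\norm{\bm Y_l(m)-m\bar{\mathbf B}\bm e_l}\le\frac{\delta(x)}{3d\sigma}\qquad\text{for all }l\in[d],\ m\le C'x.
\end{equation}

Reveal the children of one individual at a time, giving the $m^\text{th}$ step of $\bm Y_l$ to the $m^\text{th}$ type-$l$ individual treated.
If $\bm y$ counts the individuals treated so far, then $\bm y\le\bm z+\sum_l\bm Y_l(y_l)$, with equality when none is left.
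On \eqref{eq:walk}, as long as $\norm{\bm y}\le C'x$, this reads
\[
(\mathbf I-\bar{\mathbf B})\bm y\le\bm z+\bm R,\qquad\text{with }\norm{\bm R}\le\delta(x)/(3\sigma).
\]
Multiplying by the non-negative matrix $\bar{\mathbf S}$ gives $\norm{\bm y}\le\sigma Cx+\delta(x)/3\le C'x-1$ for large $x$.
As $\norm{\bm y}$ grows in unit steps, the exploration must end with $\norm{\bm y}\le C'x$.
At that point $\bm Z=\bm y=\bar{\mathbf S}(\bm z+\bm R)$, which proves \eqref{eq:claim}.

Taking $\bm z=z_a\bm e_{i(a)}$ settles the case of a burst.
For block $o$, consider the $O(x)$ times $t\in\{0,1,\ldots,\lfloor x\rfloor,x\}$.
By Chernoff's bound, the vector $\bm z$ of immigrant counts at each such time is within $x^{2/3}$ of its mean, outside an event of rapidly decaying probability.
Conditioning on the immigration and applying \eqref{eq:claim} at each time, we get $\norm{\bm Z_o(t)-\bm\mu t}\le\delta(x)/3+\sigma x^{2/3}$ at all these times, again outside such an event.
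By monotonicity, the supremum over $[0,x]$ is then at most $2\delta(x)/3+2\sigma x^{2/3}+\norm{\bm\mu}$, which is less than $\delta(x)$ for large $x$.
\end{proof}

Give a burst of type $i$ the cost $\alpha^*(i)-1$, and define
\[
G_n=\{\text{all blocks are regular, and the bursts have total cost at most }c(\bm k)\}.
\]
Fix an integer $K$ with $K\min_i(\alpha^*(i)-1)>c(\bm k)$.
Then $|V|<K$, and there are fewer than $K$ bursts on $G_n$.

Since $\theta$ is eventually increasing, any chain of at most $K$ inequalities $X_a>\theta(X_q)$ that starts from $X_o$ keeps all its terms above
\[
\underline x_n=n/(1+\log n)^{6K}=n^{1-o(1)}.
\]
In particular, the first $K$ bursts have sizes at least $\underline x_n$.
(Here and below, ``the first $K$ bursts'' means all of them if there are fewer.)
Let $G_n'$ be the event that their blocks and block $o$ are regular.
Lemma~\ref{lem:lln} and \eqref{eq:tails} give, respectively,
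\begin{gather}
\P\big((G_n')^c\mid\text{the array}\big)\le(K+1)\sup_{x\ge\underline x_n}\psi(x)=o(\lam(n)),\label{eq:first}\\
\sup_{x\ge\underline x_n}C_0x\,\P\big(B_{i\from l}>\theta(x)\big)\le n^{-(\alpha^*(i)-1)+o(1)}.\label{eq:price}
\end{gather}

\begin{lemma}\label{lem:good}
$\P(G_n^c)=o(\lam(n))$.
\end{lemma}

\begin{proof}
By \eqref{eq:first}, it suffices to consider $G_n'\setminus G_n$.
On this event, the first $K$ bursts, say $a_1,\ldots,a_J$ with $J\le K$, have total cost $c'>c(\bm k)$.
Write $a_0=o$ and $a_r=a_{p(r)}(i_r,l_r,m_r)$, where $p(r)<r$.
By \eqref{eq:burst} and regularity,
\[
m_r\le C_0X_{a_{p(r)}}\quad\text{and}\quad X_{a_r}>\theta(X_{a_{p(r)}}),\qquad r=1,\ldots,J.
\]
There are finitely many choices of $J$, $p$, $(i_r)$, and $(l_r)$.
Fix one, and sum the probability of these inequalities over all $(m_r)$ that give distinct addresses.
The $X_{a_r}$ are independent, with laws that do not depend on $(m_r)$.
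For $r=J,\ldots,1$ in turn, sum over $m_r$ and integrate out $X_{a_r}$.
Each step gives a factor bounded by \eqref{eq:price}.
The total is at most $n^{-c'+o(1)}=o(\lam(n))$.
\end{proof}

We next describe $\Ln$ on $G_n$.
The blocks of a tree $\tau$ of bursts all lie in one cluster; let $nt_\tau$ be the arrival time of its immigrant.
Put $w_a=X_a/n$ and $W_\tau=\sum_{a\in\tau}w_a$.

\begin{lemma}\label{lem:shape}
There are constants $\eta_n\to0$ such that, on $G_n$, one can find vectors $\bm y_\tau\in\R_+^d$ with
\[
\Big\lVert\bm y_\tau-\sum_{a\in\tau}w_a\sbar_{i(a)}\Big\rVert\le\eta_nW_\tau
\qquad\text{and}\qquad
\sup_{t\le\log n}\norm{\Ln(t)-\xi_n(t)}\le\eta_n,
\]
where $\xi_n(t)=\bm\mu t+\sum_\tau\bm y_\tau\I\{t\ge t_\tau\}$.
Moreover, if the root of $\tau$ has address $(i,l,m)$, then $|m/n-\mu_lt_\tau|\le\eta_n$.
\end{lemma}

\begin{proof}
With $b$ the root of $\tau$, put $n\bm y_\tau=\sum_{a\in\tau}\bm Z_a+(X_b-z_b)\sbar_{i(b)}$.
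By regularity and \eqref{eq:founders}, the first norm is at most $n^{-1}\sum_{a\in\tau}\big(\delta(X_a)+K\sigma\theta(X_a)\big)$.
Since $X_a\ge\underline x_n$, this is at most $(1+K\sigma)W_\tau/(1+\log\underline x_n)^2$.
Next, for $t\le\log n$,
\[
\bm L(nt)=\bm Z_o(nt)+\sum_\tau\sum_{a\in\tau}\bm Z_a\I\{t\ge t_\tau\}.
\]
So the supremum is at most $\big(\delta(X_o)+K\sigma\theta(X_o)\big)/n=O(1/\log n)$.
Finally, the numbering of block $o$ gives $Z_{o,l}(nt_\tau-)<m\le Z_{o,l}(nt_\tau)$, and hence $|m/n-\mu_lt_\tau|\le\delta(X_o)/n\le1/\log n$.
\end{proof}

\section{Geometry of the Path Space}\label{sec:geometry}

The first lemma says that a short delay moves a monotone path only slightly.
Its proof uses the diagonal parametrization familiar from the L\'evy metric.

\begin{lemma}\label{lem:sandwich}
Let $\xi,\zeta\in\D$ have non-decreasing coordinates and vanish at $0$.
Suppose that $\xi((t-\eta)^+)\le\zeta(t)\le\xi(t)$ for $t\le T$, and that $\xi$ is uniformly within $\gamma$ of an $m$-jump path on $[0,T]$. Then
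\[
\dist(\xi,\zeta)\le e^{-T}+2\gamma+(1+\norm{\bm\mu}+m)\eta.
\]
\end{lemma}

\begin{proof}
Fix $t\le T$ and coordinates $x=\xi_i$, $y=\zeta_i$.
Parametrize both completed graphs over $[0,t]$ by $u=\text{time}+\text{height}$.
For $u\le t+y(t)$, the corresponding points $(s_x,z_x)$ and $(s_y,z_y)$ satisfy $s_y-s_x=z_x-z_y=:D$.
If $D>\eta$, then $z_y\ge y(s_x+\eta)\ge x(s_x)\ge z_x$, a contradiction.
If $D<0$, then $z_y\le y(s_y)\le x(s_y)\le z_x$, also a contradiction.
So $0\le D\le\eta$.
For $u>t+y(t)$, hold the point of $y$ at the end of its graph; the point of $x$ moves by at most $x(t)-y(t)$.
Therefore
\[
\max_i\dist_{M_1}^{[0,t]}(\xi_i,\zeta_i)\le\eta+\norm{\xi(t)-\xi((t-\eta)^+)}.
\]
The last norm is at most $2\gamma+\norm{\bm\mu}\eta$, unless $t$ lies in one of the $m$ intervals $[t_b,t_b+\eta]$.
Integrating over $t$ gives the bound.
\end{proof}

It follows that \emph{the path \eqref{eq:jumppath} depends continuously on $(\bm y_b,t_b)_{b\le m}$, even where some times coincide}.
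For a change of sizes, use \eqref{eq:unif}.
For a change of times from $t_b$ to $t_b'$, compare both paths with the one having times $t_b\wedge t'_b$, using Lemma~\ref{lem:sandwich} with $\gamma=0$ and $T\to\infty$.
In particular, every path \eqref{eq:jumppath} that satisfies \eqref{eq:excluded} lies in $(\Dk)^-$, whether or not its times are distinct.

\begin{lemma}\label{lem:geometry}
Given $\epsilon,\Delta>0$, there is $\rho\in(0,1)$ such that the following hold on $G_n\cap\{\dist(\Ln,\Dk)>\Delta\}$ for all large $n$.
\begin{enumerate}
\item[(i)] There are exactly $k_i$ bursts of each type $i$, and no tree contains two of the same type.
\item[(ii)] Every tree $\tau$ satisfies $t_\tau\le1/\rho$, $W_\tau\ge\rho$, and $w_a\ge\rho W_\tau$ for all $a\in\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho\le1/2$ with $8\sigma\rho\le\epsilon$ and $\max(2\sigma\rho,e^{-1/\rho})\le\Delta/2$.
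By Lemma~\ref{lem:shape} and \eqref{eq:unif}, for large $n$ we have $\eta_n\le\rho$ and $\dist(\xi_n,\Dk)>\Delta/2$.

Let $\tau'$ be either a tree $\tau$, or $\tau$ with one burst $a$ removed for which $w_a<\rho W_\tau$.
Let $\bm j(\tau')$ be its set of types, and put $\bm v=\sum_{b\in\tau'}w_b\sbar_{i(b)}$.
Then $\norm{\bm v}\ge W_\tau/2$, and so
\[
\norm{\bm y_\tau-\bm v}\le2\sigma\rho W_\tau\le\epsilon\norm{\bm v}/2.
\]
Since $\big\lVert\bm y/\norm{\bm y}-\bm v/\norm{\bm v}\big\rVert\le2\norm{\bm y-\bm v}/\norm{\bm v}$ for $\bm y\ne\bm0$, we obtain
\begin{equation}\label{eq:cone}
\bm y_\tau\in\bar\R^d(\bm j(\tau'),\epsilon).
\end{equation}

Let $\bm k'$ count the bursts by type, and put $\bm k''=\sum_\tau\bm e(\bm j(\tau))$.
Then $\bm k''\le\bm k'$ and $c(\bm k'')\le c(\bm k')\le c(\bm k)$.
As $\xi_n\notin(\Dk)^-$, \eqref{eq:excluded} and \eqref{eq:cone} force $\bm k''=\bm k$.
Since $c$ is strictly increasing in each coordinate, $\bm k'=\bm k''=\bm k$, which is (i).

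If $w_a<\rho W_\tau$ for some $a\in\tau$, then \eqref{eq:cone} lets us replace $\bm j(\tau)$ by $\bm j(\tau)\setminus\{i(a)\}$.
This lowers $\bm k''$ and puts $\xi_n$ in $(\Dk)^-$, a contradiction.
Finally, deleting the jump $\bm y_\tau$ from $\xi_n$ gives a path in $(\Dk)^-$ within distance $\min(\norm{\bm y_\tau},e^{-t_\tau})$ of $\xi_n$.
Thus $2\sigma W_\tau\ge\norm{\bm y_\tau}>\Delta/2$ and $e^{-t_\tau}>\Delta/2$, which completes (ii).
\end{proof}

\section{Proofs of Propositions~\ref{prop:collapsed} and \ref{prop:delay}}\label{sec:props}

\begin{proof}[Proof of Proposition~\ref{prop:collapsed}]
By Lemma~\ref{lem:good}, we may replace $\E\varphi(\Ln)$ by $\E[\varphi(\Ln);G_n]$.

\medskip\noindent\textbf{Step 1: Summing over the addresses.}
Given $p\in\mathbb F(\bm k)$, $\bm l\in[d]^V$, and $\bm m\in\{1,2,\ldots\}^V$, define addresses by $a_o=o$ and $a_r=a_{p(r)}(i_r,l_r,m_r)$.
Let $E_{p,\bm l,\bm m}$ be the event that $G_n$ holds and that the $a_r$, $r\in V$, are distinct and are exactly the bursts.
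Suppose that $G_n$ holds and $\varphi(\Ln)\ne0$.
By Lemma~\ref{lem:geometry}(i), exactly $\bm k!$ of these events then occur, one for each type-preserving bijection from $V$ to the set of bursts.

For integers $x_r\ge0$, put
\[
\Phi_n^{p,\bm l}\big((m_r/n,x_r/n)_{r\in V}\big)=\E\big[\varphi(\Ln);E_{p,\bm l,\bm m}\ \big|\ X_{a_r}=x_r\text{ for all }r\in V\big].
\]
The conditioning just fixes $|V|$ entries of the array.
If the addresses are not distinct, we set $\Phi_n^{p,\bm l}=0$.
Since the entries of the array are independent and $\lam(n)=\prod_rn\bar F_{i_r}(n)$,
\begin{equation}\label{eq:exact}
\frac{\E[\varphi(\Ln);G_n]}{\lam(n)}=\frac1{\bm k!}\sum_{p,\bm l}\int\Phi_n^{p,\bm l}\prod_{r\in V}\pi_n^{i_r,l_r}(du_r,dw_r),
\end{equation}
where
\[
\pi_n^{i,l}(\cdot)=\frac1{n\bar F_i(n)}\sum_{m\ge1}\P\big((m/n,B_{i\from l}/n)\in\cdot\,\big).
\]

\medskip\noindent\textbf{Step 2: The measures converge on a wedge.}
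With $\rho$ from Lemma~\ref{lem:geometry}, let
\[
\Gamma=\{(u,w):\ w\ge\rho^2,\ 0\le u\le C_0w/\rho^3\}.
\]
We claim that $\Phi_n^{p,\bm l}$ vanishes outside $\Gamma^V$.
Indeed, on $E_{p,\bm l,\bm m}\cap\{\varphi(\Ln)\ne0\}$, Lemma~\ref{lem:geometry}(ii) gives $w_r\ge\rho^2$.
If $r$ is not a root, then $u_r\le C_0w_{p(r)}\le C_0w_r/\rho$, by regularity and the same lemma.
If $r$ is a root, then Lemma~\ref{lem:shape} gives $u_r\le\norm{\bm\mu}/\rho+\eta_n\le C_0/\rho\le C_0w_r/\rho^3$.

By \eqref{eq:tails}, for all $u,w>0$,
\[
\pi_n^{i,l}\big([0,u]\times(w,\infty)\big)\to\I\{l=l^*(i)\}\,uw^{-\alpha^*(i)}.
\]
By Karamata's theorem, as $M\to\infty$,
\[
\limsup_{n\to\infty}\pi_n^{i,l}\big(\Gamma\cap\{w>M\}\big)
\le\limsup_{n\to\infty}\frac{C_0\,\E[B_{i\from l};B_{i\from l}>nM]}{\rho^3\,n\bar F_i(n)}
=O\big(M^{1-\alpha^*(i)}\big)\to0.
\]
The boundary of $\Gamma$ is Lebesgue-null.
Hence, restricted to $\Gamma$, the measures $\pi_n^{i,l}$ converge weakly to the finite measure $\I\{l=l^*(i)\}\,du\,\nu_i(dw)$.
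Their products therefore converge weakly on $\Gamma^V$.

\medskip\noindent\textbf{Step 3: The integrands converge.}
Fix $(u_r,w_r)_{r\in V}$ with positive entries, with distinct $u_r$, and with $u_r\ne w_{p(r)}\bar s_{l_r\from i_{p(r)}}$ for every non-root $r$.
These conditions exclude only a Lebesgue-null set.
Let $(m_r/n,x_r/n)\to(u_r,w_r)$, and condition on $X_{a_r}=x_r$ for all $r$.
For large $n$ the addresses are distinct, and $X_{a_r}>\theta(X_{a_{p(r)}})$ because the right side is $o(n)$.

The other entries of the array keep their laws.
So \eqref{eq:first} and \eqref{eq:price} show that, with conditional probability tending to $1$, both of the following hold:
\begin{itemize}
\item $G_n'$ occurs;
\item no address $a=q(i,l,m)$ outside $\{a_r\}$, with $q\in\{o\}\cup\{a_r\}$ and $m\le C_0X_q$, has $X_a>\theta(X_q)$.
\end{itemize}
We work on this event.
Every burst is then one of the $a_r$.
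Otherwise, the first exception would be preceded by at most $|V|<K$ bursts, so its parent would lie in $\{o\}\cup\{a_r\}$ and have a regular block, contrary to the second condition.
Consequently $G_n$ holds.

By regularity and \eqref{eq:founders}, $Z_{o,l}/n\to\infty$ for each $l$, and $\bm Z_{a_r}/n=w_r\sbar_{i_r}+o(1)$ whenever $a_r$ is a burst, with deterministic error bounds.
Now apply \eqref{eq:burst} from the roots downwards.
For large $n$, all the $a_r$ are bursts, that is, $E_{p,\bm l,\bm m}$ occurs, if and only if
\begin{equation}\label{eq:fit}
u_r<w_{p(r)}\bar s_{l_r\from i_{p(r)}}\qquad\text{for every non-root }r.
\end{equation}
In that case, by Lemma~\ref{lem:shape}, the tree $\tau$ with root $a_r$ has $t_\tau\to t_r:=u_r/\mu_{l_r}$ and $\bm y_\tau\to\sum_{r':\,a_{r'}\in\tau}w_{r'}\sbar_{i_{r'}}$.
By the same lemma, \eqref{eq:unif}, and the continuity of \eqref{eq:jumppath}, $\Ln\to\Psi_p(\bm t,\bm w)$ uniformly on our event.
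Thus
\[
\Phi_n^{p,\bm l}\big((m_r/n,x_r/n)_r\big)\to\Phi^{p,\bm l}\big((u_r,w_r)_r\big):=\varphi\big(\Psi_p(\bm t,\bm w)\big)\,\I\{\text{\eqref{eq:fit} holds}\}.
\]

\medskip\noindent\textbf{Step 4: Conclusion.}
By Steps 2 and 3 and the extended continuous mapping theorem, we may pass to the limit in \eqref{eq:exact}.
The limit is finite, and only $\bm l^*=(l^*(i_r))_{r\in V}$ contributes to it.
Since $\Gamma^V$ is closed and the $\Phi_n^{p,\bm l}$ vanish outside it, Step 3 shows that $\Phi^{p,\bm l}=0$ almost everywhere outside it.
The limit is therefore the unrestricted integral
\[
\frac1{\bm k!}\sum_{p\in\mathbb F(\bm k)}\int\Phi^{p,\bm l^*}\prod_{r\in V}du_r\,\nu_{i_r}(dw_r).
\]
For a non-root $r$, integrating out $u_r$ gives the factor $w_{p(r)}\bar s_{l^*(i_r)\from i_{p(r)}}$.
For a root $r$, we have $du_r=\mu_{l^*(i_r)}dt_r$.
By \eqref{eq:limit}, the result is $\int\varphi\,d\Ck$.
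\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delay}]
Put $b(x)=\lam(x)/x\in\RV_{-c(\bm k)-1}$.
Let $Q(x)$ be the largest probability, over the possible pairs of parent and child types, that a birth delay exceeds $x$.
By \eqref{eq:decay}, $Q(x)=o(b(x))$.

Let $H$ be the time from the arrival of an immigrant, of any given type, to the last birth in its cluster.
By Assumption~\ref{as:sub}, generation $g$ has expected size at most $C\beta^g$ for some $C<\infty$ and $\beta<1$.
If a member of that generation is born more than $x$ after the immigrant, then one of the $g$ delays on its ancestral line exceeds $x/g$.
Hence
\[
\P(H>x)\le C\sum_{g\ge1}\beta^gg\,Q(x/g).
\]
The sum over $g>\sqrt x$ decays rapidly.
For $g\le\sqrt x$, Potter's bound gives $Q(x/g)\le o(1)g^{c(\bm k)+2}b(x)$, uniformly in $g$.
It follows that $\P(H>x)=o(b(x))$.

Choose $T,\eta>0$ with $e^{-T}+(1+\norm{\bm\mu}+K)\eta<\Delta$.
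The expected number of immigrants in $[0,nT]$ whose clusters have $H>n\eta$ is $O(n)\cdot o(b(n\eta))=o(\lam(n))$.
When there is no such immigrant,
\[
\Ln((t-\eta)^+)\le\Nn(t)\le\Ln(t)\qquad\text{for all }t\le T.
\]
If $G_n$ also holds and $n$ is large, then Lemmas~\ref{lem:shape} and \ref{lem:sandwich} give
\[
\dist(\Nn,\Ln)\le e^{-T}+2\eta_n+(1+\norm{\bm\mu}+K)\eta\le\Delta.
\]
Lemma~\ref{lem:good} completes the proof.
\end{proof}

\section{Theorem Tree}\label{sec:tree}

Theorem~\ref{thm:main} depends on the following statements.
\begin{itemize}
\item Proposition~\ref{prop:collapsed} (the sum over forests)
  \begin{itemize}
  \item Lemma~\ref{lem:good} (the good event), which uses Lemma~\ref{lem:lln} (law of large numbers)
  \item Lemma~\ref{lem:shape} (the path on the good event)
  \item Lemma~\ref{lem:sandwich} (delayed monotone paths)
  \item Lemma~\ref{lem:geometry} (the contributing forests), which uses Lemmas~\ref{lem:shape} and \ref{lem:sandwich}
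  \end{itemize}
\item Proposition~\ref{prop:delay} (birth delays)
  \begin{itemize}
  \item Lemmas~\ref{lem:good}, \ref{lem:shape}, and \ref{lem:sandwich}
  \end{itemize}
\end{itemize}

\end{document}
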